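# Asymptotic Equivalence for Functional Time Series Regression: Sharp Threshold, Unknown Spectrum and Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a regression between functional time series, the response depends on every lag of the covariate through a sequence of operators. The convergence rate of Pham and Panaretos for this model contains a factor that is absent from the independent case, and which they ascribe to the estimation of the spectral density operator. We determine the cost of dependence for all decision problems with bounded loss at once. With Gaussian errors, the model is asymptotically equivalent in Le Cam's sense to a white noise model, and to a regression with independent observations. It suffices that the coefficients have Sobolev decay of order $s>1/2$ in the lag and map compactly into the Cameron–Martin space of the errors. The covariates may be nonlinear, and no decay rate or spacing is imposed on their eigenvalues. Under Brillinger mixing, both conditions on the coefficients are necessary. For Gaussian covariates whose spectrum is comparable across frequencies, we then show that ignorance of the spectral density costs nothing: a single procedure attains the minimax risk of the white noise model in which it is known. Finally, we prove a local equivalence theorem under arbitrary feedback from responses to covariates, and apply it to functional autoregressions of infinite order.

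## 1. Introduction

Functional time series regression links two stationary sequences of random curves through a linear filter,
$$Y_t=\sum_{l\in\mathbb Z}\mathscr B_lX_{t-l}+\epsilon_t, \tag{1}$$
and asks for inference on the operators $\mathscr B_l$ from $T$ consecutive pairs $(X_t,Y_t)$. When only $\mathscr B_0$ is present and the pairs are independent, this is the functional linear model. For scalar responses, Hall and Horowitz (2007) found its minimax rates. Meister (2011) showed, under conditions on the eigenvalues and the slope, that it is asymptotically equivalent to a white noise inverse problem when the design law is known. He also obtained sharp minimax constants that remain valid when it is not.

For model (1), Hörmann, Kidziński and Kokoszka (2015) proved the consistency of spectral truncation, and Rubín and Panaretos (2020) treated sparsely observed curves. Pham and Panaretos (2018) obtained a convergence rate for a Tikhonov estimator in the frequency domain. It is the Hall–Horowitz rate divided by a bandwidth, and they attribute the extra factor to the nonparametric estimation of the spectral density operator. Their work raises questions that go beyond any one estimator or loss. Does serial dependence destroy information? Does ignorance of the spectral density? And what happens when the covariates react to past errors?

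We address these questions for Gaussian errors with known covariance.

1. **Dependence.** Model (1) is globally equivalent to a white noise model, and to a sample of independent replicates, once the filter has decay of order $s>1/2$ and is compact relative to the errors (Theorem 1). Equivalence with white noise fails if either condition does (Theorem 2). The threshold does not depend on the degree of ill-posedness.
2. **Unknown spectrum.** For a large class of Gaussian covariates and every bounded loss, a procedure built without the spectral density attains the minimax risk that is available when it is known, up to $o(1)$ (Theorem 3).
3. **Feedback.** A local form of the equivalence holds for arbitrary feedback rules, under second moment bounds on the empirical information (Theorem 4). No stationarity, mixing or Markov property is used.

Equivalence theory for regression begins with Brown and Low (1996), and its failure at smoothness $1/2$ with Brown and Zhang (1998). Independent random designs are treated by Brown, Cai, Low and Zhang (2002), Reiß (2008) and Jirak, Meister and Rohde (2026). Results for dependent data include scalar autoregression (Grama and Neumann, 2006), diffusions (Dalalyan and Reiß, 2007) and scalar Gaussian series (Golubev, Nussbaum and Zhou, 2010). Mas and Roche (2026) study minimax prediction in functional autoregression. None of these works covers model (1).

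Several of our tools have precedents. The use of a triangular factor of the Gram matrix is due to Reiß (2008). We replace his Cholesky factor by an identity that needs neither invertibility nor concentration. Completing the observed information to a deterministic matrix is taken from Dalalyan and Reiß (2007), and predictable decorrelation of a design appears in Deshpande et al. (2018). Our passage from local to global equivalence borrows randomised rounding from the study of reproducible algorithms (Impagliazzo et al., 2022), which avoids splitting a dependent sample.

Section 2 fixes notation. Sections 3 and 4 describe the regression and the white noise model. The results are stated in Section 5 and proved in Section 6, with auxiliary lemmas deferred to the Appendix.

## 2. Basic Definitions and Notation

Covariates take values in $H=L^2[0,1]$, and responses in a separable Hilbert space $H'$, such as $\mathbb R$ or $L^2[0,1]$. We write $\|\cdot\|_p$ for Schatten norms, $\|\cdot\|_\infty$ for the operator norm, and $(A;A')$ for the matrix $A$ stacked above $A'$. The positive constants $c,C$ depend neither on $T$ nor on the unknown filter.

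All errors $\epsilon$ are independent centred Gaussian elements of $H'$, with the same known injective covariance $\mathscr R^\epsilon$. Their Cameron–Martin space is $\mathbb K=(\mathscr R^\epsilon)^{1/2}H'$, with norm $|y|=\|(\mathscr R^\epsilon)^{-1/2}y\|$.

For a sequence $\theta=(\theta_k)$ in $\mathbb K$ or $\mathbb R$, put $|\theta|^2=\sum_k|\theta_k|^2$. Real matrices act on such sequences in the obvious way. A bound $\mathbb E|Av|^2\le C|v|^2$ for real $v$ extends to $\mathbb K$-valued $v$ by summing over a basis of $\mathbb K$.

The indices $k$ will be partitioned into finite *levels* $\Lambda_0,\Lambda_1,\dots$. We write $P_i$, $P_{\le i}$, $P_{>i}$ and so on for the corresponding coordinate projections, and set
$$|\theta|_a^2=\sum_i2^{2ai}|P_i\theta|^2 .$$

For experiments $\mathcal A=(\mathbb P_\theta)$ and $\mathcal A'=(\mathbb P'_\theta)$, the deficiency is
$$\delta(\mathcal A,\mathcal A')=\inf_{\mathsf K}\sup_\theta\mathrm{TV}(\mathsf K\mathbb P_\theta,\mathbb P'_\theta),$$
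where $\mathsf K$ ranges over Markov kernels. The Le Cam distance $\Delta$ is the larger of the two deficiencies. If $\Delta<\eta$, then for any loss in $[0,1]$, every risk function in one experiment is matched within $\eta$ in the other.

An *observation with design* $A$, a finite matrix, is the vector $A\theta+\epsilon$. We use two standard facts.

- **(G1)** Shifting a vector of errors by $v$ gives Kullback–Leibler divergence $|v|^2/2$, and hence total variation at most $|v|/2$.
- **(G2)** If $A^\top A=A'^\top A'$, the observations with designs $A$ and $A'$ are equivalent. Indeed, $O=A'A^\dagger$ is a partial isometry with $OA=A'$, and $y\mapsto Oy+(I-OO^\top)^{1/2}\epsilon'$ is a suitable kernel. It is measurable in $(A,A')$, so the designs may be functions of earlier observations.

## 3. Functional Time Series Regression

Let $\mathscr R_t=\mathbb E[X_t\otimes X_0]$, and let $\mathscr F_\omega=(2\pi)^{-1}\sum_te^{-\mathbf it\omega}\mathscr R_t$ be the spectral density operator.

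**Assumptions 1 (Moments and Dependence).**

- **(A1)** The process $\{X_t\}$ is centred, strictly stationary and independent of the errors, with $\mathbb E\|X_0\|^4<\infty$ and $\sum_t\|\mathscr R_t\|_1<\infty$.
- **(A2)** There is a constant $\kappa$ such that, for all $n$ and all finite sums $U_t=\sum_l\langle X_{t-l},f_l\rangle$ and $V_t=\sum_l\langle X_{t-l},g_l\rangle$,
$$\Big|\sum_{t,u=1}^n\operatorname{cum}(U_t,V_t,U_u,V_u)\Big|\le\kappa n\,\mathbb EU_0^2\,\mathbb EV_0^2 .$$

Condition (A2) is a time series form of bounded kurtosis. Lemma 1 verifies it for Gaussian processes, linear processes, and nonlinear processes that satisfy a scale-free version of Brillinger's (2001) condition.

Given $s\ge0$ and bounded operators $\mathscr C$ on $H$ and $\mathscr D$ on $H'$, we consider the class of filters
$$\Theta=\Big\{\mathscr B:\ \mathscr B_l=(1+|l|)^{-s}\,\mathscr D\,\mathscr U_l\,\mathscr C,\quad\sum_l\|\mathscr U_l\|_2^2\le1\Big\}.$$
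Here $s$ measures decay in the lag, while $\mathscr C$ and $\mathscr D$ measure smoothness in the input and output arguments. The choice $\mathscr C=I$ is allowed. By (A1),
$$\mathbb E\Big(\sum_l\langle X_{-l},g_l\rangle\Big)^2\le C\sum_l\|g_l\|^2, \tag{2}$$
so the signal $S_t=\sum_l\mathscr B_lX_{t-l}$ converges in mean square.

We denote by $\mathcal E_T$ the experiment of observing $(X_t,Y_t)_{0\le t<T}$, with $\mathscr B\in\Theta$. For comparison, $\mathcal I_T$ consists of $T$ independent copies of $(\{X_t\}_{t\in\mathbb Z},Y_0)$. This is an ordinary functional linear model with independent observations.

## 4. The White Noise Model

Let $\mathbb V$ be the closed span in $L^2(\mathbb P)$ of the variables $\langle X_t,g\rangle$. Each $U\in\mathbb V$ generates a stationary series $U_t$ by time shifts. Taking $n=1$ in (A2) gives $\mathbb EU^4\le(3+\kappa)(\mathbb EU^2)^2$, so (A2) extends by continuity to all of $\mathbb V$.

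Choose an orthonormal basis $(e_k)$ of $\mathbb V$, and let $x_{t,k}$ be the series generated by $e_k$. With $\theta_k=\mathbb E[e_kS_0]$, model (1) becomes
$$Y_t=x_t^\top\theta+\epsilon_t,\qquad\mathbb E[x_tx_t^\top]=I. \tag{3}$$
The *white noise experiment* $\mathcal G_T$ consists in observing
$$Z_k=\sqrt T\,\theta_k+\epsilon_k\quad\text{for all }k. \tag{4}$$
Changing the basis transforms $Z$ orthogonally, so the choice is immaterial. In terms of the transfer function $\mathscr Q_\omega=\sum_le^{-\mathbf il\omega}\mathscr B_l$,
$$|\theta|^2=\int_{-\pi}^{\pi}\big\|(\mathscr R^\epsilon)^{-1/2}\mathscr Q_\omega\mathscr F_\omega^{1/2}\big\|_2^2\,d\omega .$$
Thus (4) is the sequence form of $dZ_\omega=\mathscr Q_\omega\mathscr F_\omega^{1/2}d\omega+T^{-1/2}dW_\omega$. It involves the covariates only through their spectral density.

## 5. Asymptotic Equivalence

### 5.1. The Sharp Threshold

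**Theorem 1 (Equivalence).** *Assume (A1) and (A2). If $s>1/2$ and $\mathscr D$ is a compact operator from $H'$ into $\mathbb K$, then*
$$\Delta(\mathcal E_T,\mathcal G_T)\to0\qquad\text{and}\qquad\Delta(\mathcal E_T,\mathcal I_T)\to0 .$$

**Theorem 2 (Necessity).** *Assume (A1), (A2) and $\mathscr D\ne0$. Suppose that, for some unit vector $g$, the series $\xi_t=\langle\mathscr CX_t,g\rangle$ is nondegenerate, with a finite eighth moment and absolutely summable cumulants up to order eight. If $s\le1/2$, or if $\mathscr D$ is not a compact operator from $H'$ into $\mathbb K$, then*
$$\liminf_{T\to\infty}\Delta(\mathcal E_T,\mathcal G_T)>0 .$$

**Remark 1.** For scalar or vector responses, compactness is automatic and the criterion is just $s>1/2$. No smoothness in the input argument is required, and no amount of it lowers the threshold.

**Remark 2.** Equivalence passes to every subset of $\Theta$, including those defined by source conditions as in Pham and Panaretos (2018). For a scalar response, (4) is the sequence model over an ellipsoid studied by Pinsker (1980). Its results on testing, confidence sets and estimation under bounded loss therefore transfer to model (1), with their constants.

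### 5.2. Unknown Spectral Density

The kernels in Theorem 1 use the law of the covariates. The next result removes the need to know it.

**Assumptions 2 (Gaussian Covariates).**

- **(B1)** The process $\{X_t\}$ is Gaussian, and $c\mathscr R_0\preceq\mathscr F_\omega\preceq C\mathscr R_0$ for all $\omega$.
- **(B2)** The eigenvalues of $\mathscr R_0$ satisfy $\lambda_j\le Cj^{-\alpha}$ for some $\alpha>1$.

The constants, the eigenvalues and the eigenfunctions may all be unknown.

**Theorem 3 (No Price for the Spectrum).** *Let $s>1/2$, and let $\mathscr D$ be compact from $H'$ into $\mathbb K$. For each $T$, fix a set $\Theta_T\subset\Theta$ and a loss $\ell_T$ with values in $[0,1]$. There are randomised rules $\hat a_T$ in $\mathcal E_T$, defined without reference to the law of the covariates, such that*
$$\sup_{\mathscr B\in\Theta_T}\mathbb E\,\ell_T(\mathscr B,\hat a_T)=\inf_{\tilde a}\sup_{\mathscr B\in\Theta_T}\mathbb E\,\ell_T(\mathscr B,\tilde a(Z))+o(1)$$
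*for every covariate process satisfying (A1), (B1) and (B2). The infimum is over all randomised rules in $\mathcal G_T$, and these may depend on the true spectral density.*

**Remark 3.** Theorems 1 and 3 do not say that a whole filter is as easy to estimate as a single coefficient. They say that, under their assumptions, any additional difficulty would remain with independent observations and a known spectral density.

### 5.3. Feedback

We now let the covariates depend on past errors. For $t=1,\dots,T$, the regressor $x_t$ is drawn from an arbitrary conditional law given all earlier observations, and this law does not involve $\theta$. We then observe $Y_t=x_t^\top\theta+\epsilon_t$, where $\theta_k\in\mathbb K$ and $\epsilon_t$ is independent of all that came before. Call this experiment $\mathcal S_T$. For an interval $I$ of time points, put
$$E_I=\sum_{t\in I}(x_tx_t^\top-\mathrm{Id}).$$

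**Theorem 4 (Feedback).** *Let $T\ge2$ and $\kappa\ge1$. Suppose that under each $\theta\in\Theta_T$, for all times $t$, intervals $I$, levels $i$ and finitely supported real $v$,*
$$\mathbb E(x_t^\top v)^2\le\kappa|v|^2,\qquad\mathbb E|P_iE_Iv|^2\le\big(\kappa2^i|I|+\eta_\theta^2|I|^2\big)|v|^2. \tag{5}$$
*Then, for an absolute constant $C$,*
$$\Delta(\mathcal S_T,\mathcal G_T)\le C(\log T)^{7/2}\sup_{\theta\in\Theta_T}\big(\kappa|\theta|_{1/2}^2+T\eta_\theta^2|\theta|^2\big)^{1/2}.$$

Under feedback, the covariance of the regressors varies with $\theta$, and $\eta_\theta$ allows for this. The theorem is accordingly local, and we do not claim a global approximation.

As an application, take $H'=H$ and consider the functional autoregression of unbounded order, started from rest:
$$X_t=\sum_{l=1}^{t-1}\mathscr B_lX_{t-l}+\epsilon_t,\qquad t=1,\dots,T. \tag{6}$$
Write $\mathscr B(z)=\sum_{l\ge1}\mathscr B_lz^l$, and fix any reference filter $\mathscr B^0$ of bounded operators. Define $\mathscr H$ by the identity of formal power series
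$$I-\mathscr H(z)=(I-\mathscr B(z))(I-\mathscr B^0(z))^{-1}.$$
Put $\theta_{j,l}=\nu_j^{1/2}\mathscr H_l\phi_j$, where $(\nu_j,\phi_j)$ are the eigenpairs of $\mathscr R^\epsilon$.

**Corollary 1 (Functional Autoregression).** *Let $s>1/2$. Over the filters for which*
$$\sum_{j,l\ge1}(jl)^{2s}|\theta_{j,l}|^2\le1,\qquad\sup_\omega\sum_j\Big|\sum_l\theta_{j,l}e^{-\mathbf il\omega}\Big|^2\le\frac{1}{\sqrt T(\log T)^4},$$
*the Le Cam distance between (6) and (4) is $O((\log T)^{-1/2})$, uniformly in $\mathscr B^0$.*

These neighbourhoods have radius $T^{-1/4}$, up to logarithms. The reference filter need not be stable.

## 6. Proofs of the Main Results

### 6.1. A Criterion for Equivalence

Consider, for each $T$, a regression $Y=\mathbf X\theta+\epsilon$ with finitely many rows. The design $\mathbf X$ is a function of observed covariates, which are independent of the errors and have a law free of $\theta$. It may be deterministic. Let $J$ be the least integer with $2^J\ge T$, and put
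$$E=\mathbf X^\top\mathbf X-TI,\qquad N=\sum_{j\le J}\big(P_{<j}+\tfrac12P_j\big)EP_j. \tag{7}$$
Then $N+N^\top=P_{\le J}EP_{\le J}$.

**Proposition 1.** *Let the parameter set be totally bounded for $|\cdot|_a$, where $a\ge1/2$. Suppose that, for a constant $M\ge1$, all large $T$ and all $h$,*
$$\mathbb E|\mathbf XP_{>J}h|+T^{-1/2}\,\mathbb E|Nh|\le M|h|_a. \tag{8}$$
*Then the Le Cam distance between the regression and $\mathcal G_T$ tends to zero.*

*Proof.* **Local equivalence.** Restrict both experiments to a ball $|\theta-\theta^0|_a\le r$. Subtract the contribution of $\theta^0$, and write $h=\theta-\theta^0$. By (G1), (8) and $\sqrt T|P_{>J}h|\le|h|_a$, deleting the levels above $J$ changes each law by at most $Mr$. On the remaining coordinates,
$$\mathbf X^\top\mathbf X+\frac{N^\top N}{T}=\Big(\sqrt TI+\frac N{\sqrt T}\Big)^{\!\top}\Big(\sqrt TI+\frac N{\sqrt T}\Big).$$
Keeping the covariates as part of the data, pass through the designs
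$$(\mathbf X;0),\qquad(\mathbf X;N/\sqrt T),\qquad\sqrt TI+N/\sqrt T,\qquad\sqrt TI .$$
The first and last steps cost at most $Mr$ each, by (G1) and (8). The middle step is exact, by (G2). In the final experiment the covariates are independent of the other observations and carry no information. The distance on the ball is therefore at most $4Mr$.

**A pilot estimator.** For fixed $i\le J$,
$$P_iE\theta=P_iN\theta+(NP_i)^\top\theta+(\mathbf XP_i)^\top\mathbf XP_{>J}\theta .$$
By (8), $\|NP_i\|_\infty=O_P(\sqrt T)$, and so $\|\mathbf XP_i\|_\infty^2\le T+2\|NP_i\|_\infty=O_P(T)$. Hence $|P_iE\theta|=O_P(\sqrt T)$, uniformly in $\theta$.

It follows that $T^{-1}(\mathbf X^\top Y)_k$ estimates each coordinate of $\theta_k$ in the eigenbasis of $\mathscr R^\epsilon$ consistently, uniformly in $\theta$. So does $Z_k/\sqrt T$. By total boundedness, finitely many coordinates approximate $\theta$ uniformly in $|\cdot|_a$. Letting their number grow slowly gives, in each experiment, an estimator with $|\hat\theta-\theta|_a\to0$ in probability, uniformly in $\theta$.

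**Global equivalence.** Fix $r>0$ and an $r$-net $\theta^1,\dots,\theta^m$. Let $\mathsf K_j$ be the kernel constructed above, in either direction, for the ball of radius $2r$ about $\theta^j$. Draw $\rho$ uniformly from $[r,2r]$, independently of the data. Let $j(\theta)$ be the first index with $|\theta-\theta^j|_a\le\rho$, or $1$ if there is none.

The indices $j(\hat\theta)$ and $j(\theta)$ can differ only if $\rho$ lies between $|\theta-\theta^j|_a$ and $|\hat\theta-\theta^j|_a$ for some $j$. This has probability at most
$$\mathbb E\min\{1,\ m|\hat\theta-\theta|_a/r\}=o(1).$$
Applying $\mathsf K_{j(\hat\theta)}$ therefore gives a law within $o(1)$ of that given by $\mathsf K_{j(\theta)}$. The latter is within $8Mr$ of the target, because $j(\theta)$ is independent of the data. Let $T\to\infty$ and then $r\to0$. ∎

### 6.2. Proof of Theorem 1

**Choosing the coordinates.** Fix $s'\in(1/2,s)$ and an orthonormal basis $(\psi_j)$ of $H$. The numbers $\gamma_j=\sum_t|\langle\mathscr R_t\psi_j,\psi_j\rangle|$ are summable, by (A1). We can therefore choose positive $b_j\to\infty$ such that the weights $m_{j,l}=b_j(1+|l|)^{-s'}$ satisfy $\sum_{j,l}m_{j,l}^2\gamma_j\le1$.

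Define $\iota:\ell^2(\mathbb N\times\mathbb Z)\to\mathbb V$ on the canonical basis by $\iota\delta_{j,l}=m_{j,l}\langle X_{-l},\psi_j\rangle$. It has dense range and $\|\iota\|_2\le1$. Its singular value decomposition $\iota g_k=\mu_k^{1/2}e_k$ supplies our basis of $\mathbb V$. The levels are
$$\Lambda_i=\{k:2^{-i-1}<\mu_k\le2^{-i}\},\qquad\text{so that}\quad|\Lambda_i|\le2^{i+1}.$$
Put
$$u_{j,l}=m_{j,l}^{-1}\mathscr B_l\psi_j=b_j^{-1}(1+|l|)^{s'-s}\,\mathscr D\,\mathscr U_l\mathscr C\psi_j .$$
Then $\theta_k=\mu_k^{1/2}g_k^\top u$, and Bessel's inequality gives $|\theta|_{1/2}\le|u|$. The array $u$ ranges over the image of a bounded set under the tensor product of two compact operators. Hence $\Theta$ is totally bounded for $|\cdot|_{1/2}$.

**Bounding the Gram matrix.** Let $U,V$ be centred random vectors in $\mathbb R^n$ with covariances $C_U,C_V$, and let $(U',V')$ be an independent copy. Expanding in cumulants,
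$$\operatorname{var}(U^\top V)=\mathbb E(U^\top V')^2+\mathbb E(U^\top V')(U'^\top V)+\sum_{t,u}\operatorname{cum}(U_t,V_t,U_u,V_u).$$
By the Cauchy–Schwarz inequality,
$$\operatorname{var}(U^\top V)\le2\operatorname{tr}(C_UC_V)+\sum_{t,u}\operatorname{cum}(U_t,V_t,U_u,V_u). \tag{9}$$

For $U\in\mathbb V$, let $C_U$ be the covariance matrix of $n$ consecutive values of $U_t$. For each $z\in\mathbb R^n$, the map $U\mapsto z^\top C_Uz$ is a bounded nonnegative quadratic form. Computing the trace of its composition with $\iota$ in two bases gives
$$\sum_k\mu_kC_{e_k}=\sum_{j,l}C_{\iota\delta_{j,l}}\preceq\sum_{j,l}m_{j,l}^2\gamma_j\,I\preceq I .$$
Thus $\sum_{k\in\Lambda_i}C_{e_k}\preceq2^{i+1}I$. Apply (9) and (A2) to $U=e_k$ and $V=\sum_{k'}v_{k'}e_{k'}$, and sum over $k\in\Lambda_i$. Since $\operatorname{tr}C_V=n|v|^2$, we obtain
$$\mathbb E|P_iE_Iv|^2\le(2+\kappa)2^{i+1}n|v|^2\qquad\text{for }|I|=n. \tag{10}$$

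Let $\bar{\mathcal E}_n$ be the experiment in which the whole covariate path and $n$ consecutive responses are observed, where $|n-T|\le\sqrt T$. By (10), the matrix $E$ in (7) satisfies $\mathbb E|P_iEv|^2\le C2^iT|v|^2$. For $i\le J$ we have $P_iNh=P_iE(\frac12P_i+P_{>i})P_{\le J}h$, and therefore
$$\mathbb E|Nh|^2\le CT\sum_i2^i|P_{\ge i}h|^2\le2CT|h|_{1/2}^2. \tag{11}$$
Also $\mathbb E|\mathbf XP_{>J}h|^2=n|P_{>J}h|^2\le2|h|_{1/2}^2$. Proposition 1 now gives $\Delta(\bar{\mathcal E}_n,\mathcal G_T)\to0$.

For independent copies, (10) follows from its case $n=1$ by adding variances. The same argument then gives $\Delta(\mathcal I_T,\mathcal G_T)\to0$.

**Bounding the edge effects.** Clearly $\delta(\bar{\mathcal E}_T,\mathcal E_T)=0$. For the other direction, put $L=\lfloor\sqrt T/2\rfloor$ and keep only the responses with $L\le t<T-L$. Let $S_t^{\rm out}$ be the part of $S_t$ due to the unobserved covariates, that is, to the lags with $t-l\notin[0,T)$.

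Only lags $|l|>L$ occur in these terms, and each occurs for at most $|l|$ values of $t$. By (2),
$$\sum_{L\le t<T-L}\mathbb E|S_t^{\rm out}|^2\le C\sum_{|l|>L}|l|^{1-2s}\|\mathscr U_l\|_2^2\le CL^{1-2s}\to0. \tag{12}$$
By (G1), we may delete $S_t^{\rm out}$ from the retained responses, in both experiments, at a cost of $o(1)$. The missing covariates can then be drawn exactly from their conditional law given $(X_t)_{0\le t<T}$. Hence $\delta(\mathcal E_T,\bar{\mathcal E}_{T-2L})\to0$, and the triangle inequality completes the proof. ∎

### 6.3. Proof of Theorem 2

We use the submodels
$$Y_t=\sum_{l=0}^{d-1}\beta_l\,\xi_{t-l}+\epsilon_t .$$
The spectral density $f$ of $\xi$ is continuous and not identically zero. Hence the covariance matrix $\Sigma$ of $z_t=(\xi_t,\dots,\xi_{t-d+1})^\top$ is invertible, with $\|\Sigma\|_\infty\le C$.

**The singular case.** Suppose that $y=\mathscr Dv\notin\mathbb K$ for some $v$. There are then vectors $f_m$ with $\langle f_m,y\rangle=1$ and $\langle\mathscr R^\epsilon f_m,f_m\rangle\le2^{-m}$. Take $d=T+1$ and $\beta_l=c_ly$, with $(c_l)$ uniform on a small ball.

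In $\mathcal G_T$, the almost sure limits of $\langle f_m,Z_k\rangle$ determine $(c_l)$ exactly. In $\mathcal E_T$, even given the whole covariate path, the data involve $(c_l)$ only through $T$ linear forms. Exact recovery then has probability zero, so $\Delta(\mathcal E_T,\mathcal G_T)=1$.

**The prior.** Otherwise $\mathscr D:H'\to\mathbb K$ is bounded, by the closed graph theorem. There is a $\varrho>0$ such that $|\mathscr Dv|\ge\varrho\|v\|$ on a subspace of dimension $q$. Here $q=1$ is always possible, and every $q$ is possible with the same $\varrho$ if $\mathscr D$ is not compact.

Take the $\beta_l$ in the image of this subspace, and use $\mathbb K$-orthonormal coordinates to regard $\beta$ as a $d\times q$ matrix. The filter belongs to $\Theta$ whenever $d^{2s}|\beta|^2\le\varrho^2$. We make the following choices.

- If $s\le1/2$, take $q=1$ and $d=\lfloor\varrho\sqrt{T/2}\rfloor$.
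- If $\mathscr D$ is not compact, take $d$ to be a large constant and $q=\lfloor\varrho^2T/(2d^{1+2s})\rfloor$.

In both cases $qd^2\asymp T$. Give $\sqrt T\beta$ independent standard normal entries. Since $dq\to\infty$ and $2d^{1+2s}q\le\varrho^2T$, this prior gives $\Theta$ probability tending to one.

**The decision problem.** Put $\vartheta=\sqrt T(I+\Sigma)^{1/2}\beta$. An action consists of a centre $\hat\vartheta$ and a $d\times d$ matrix $G\succeq0$. Its gain is
$$\mathbf 1\{\vartheta-\hat\vartheta\in A_G\}-\gamma(A_G),\qquad A_G=\{v:\operatorname{tr}(v^\top Gv)\le q\log\det(I+G)\},$$
where $\gamma$ is standard Gaussian measure on $\mathbb R^{d\times q}$.

In $\mathcal G_T$, the posterior of $\vartheta$ is a translate of $\gamma$. Translating a symmetric convex set cannot increase its Gaussian measure (Anderson, 1955). Every rule in $\mathcal G_T$ therefore has expected gain at most zero.

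In $\mathcal E_T$, use the responses with $t\ge d$, and put $\hat\Sigma=T^{-1}\sum_{t=d}^{T-1}z_tz_t^\top$. Under the posterior, the columns of $\vartheta$ are independent Gaussian vectors with covariance $(I+F)^{-1}$, where
$$F=(I+\Sigma)^{-1/2}(\hat\Sigma-\Sigma)(I+\Sigma)^{-1/2}.$$
Choose the posterior mean as centre, and let $G=F_+$ be the positive part of $F$. The set $A_G$ involves only the components in the range of $F_+$. It is exactly the set on which the density of $N(0,(I+F_+)^{-1})^{\otimes q}$ is at least that of $\gamma$. The conditional expected gain thus equals the total variation distance between these two laws.

Theorem 1.1 of Devroye, Mehrabian and Reddad (2018) states that
$$\mathrm{TV}\big(N(0,\Sigma_1),N(0,\Sigma_2)\big)\ge\tfrac1{100}\min\big\{1,\|\Sigma_1^{-1/2}\Sigma_2\Sigma_1^{-1/2}-I\|_2\big\}.$$
Since the gain is bounded, it suffices to prove that
$$\liminf_{T\to\infty}\mathbb E\min\{1,\sqrt q\,\|F_+\|_2\}>0. \tag{13}$$

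**Bounding $F_+$ from below.** Fix an interval in $(0,\pi)$ on which $f\ge c$. For each frequency $\omega_i=2\pi i/d$ in its middle third, let $v_i=\sqrt{2/d}\,(\cos l\omega_i)_{0\le l<d}$. For large $d$ these are at least $cd$ orthonormal vectors.

Fix $i$, and put $U_t=v_i^\top z_t$, $n=T-d$ and $Q=\sum_{t=d}^{T-1}(U_t^2-\mathbb EU_t^2)$. The Fourier transform $\hat v_i$ has modulus $\sqrt{d/2}$ at $\omega_i$, and its derivative is bounded by $d\sqrt{d/2}$. The autocovariances of $U$ therefore satisfy
$$\sum_hr_U(h)^2=2\pi\int|\hat v_i|^4f^2\ge cd .$$
Since $r_U(0)\le C$ and $(\sum_l|v_{i,l}|)^2\le d$, we also have
$$\sum_{|h|>n/2}r_U(h)^2\le Cd\sum_{|h|>n/2-d}|r_\xi(h)|=d\cdot o(1).$$
Together with (A2), these give, for $d$ and $T$ large enough,
$$\mathbb EQ^2\ge2\sum_{|h|<n}(n-|h|)r_U(h)^2-Cn\ge cTd .$$

The variable $Q$ is a centred quadratic form in $\xi$. Its matrix is nonnegative, with trace $n$ and norm at most $d$. Lemma 2 gives $\mathbb EQ^4\le C(Td)^2$, so by Hölder's inequality
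$$2\,\mathbb EQ_+=\mathbb E|Q|\ge(\mathbb EQ^2)^{3/2}(\mathbb EQ^4)^{-1/2}\ge c\sqrt{Td}.$$
Now $W_i=v_i^\top(\hat\Sigma-\Sigma)v_i=Q/T+O(d/T)$. Hence $\mathbb E(W_i)_+\ge c\sqrt{d/T}$ and $\mathbb EW_i^2\le Cd/T$.

Finally, $\hat\Sigma-\Sigma\preceq(I+\Sigma)^{1/2}F_+(I+\Sigma)^{1/2}$, so $\sum_i(W_i)_+^2\le C\|F_+\|_2^2$. Consequently
$$\Xi:=\sqrt{q/d}\,\sum_i(W_i)_+\le C\sqrt q\,\|F_+\|_2 .$$
As $qd^2\asymp T$, we have $\mathbb E\Xi\ge c$ and $\mathbb E\Xi^2\le C$. The Paley–Zygmund inequality yields (13). ∎

### 6.4. Proof of Theorem 3

**Constructing the rule.** For fixed $\mathsf x\in H^T$, let $\mathcal E^\circ(\mathsf x)$ be the experiment
$$Y_t=\sum_{u=0}^{T-1}\mathscr B_{t-u}\mathsf x_u+\epsilon_t,\qquad L\le t<T-L,$$
with $L$ as in Section 6.2. By (G1), its laws are Lipschitz in $\mathsf x$ for total variation, uniformly over $\Theta$.

Partition $H^T$ into countably many Borel cells on which these laws vary by at most $1/T$. In each cell, choose a point and a rule that is minimax within $1/T$ at that point. Define $\hat a_T$ by applying the rule of the cell containing $X=(X_t)_{0\le t<T}$. This construction does not involve the law of the covariates.

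Write $\mathsf r(\cdot)$ for minimax risk. By (12), the maximal risk of $\hat a_T$ is at most
$$\mathbb E\,\mathsf r(\mathcal E^\circ(X))+o(1)\le\mathsf r(\mathcal G_T)+\mathbb E\,\delta(\mathcal E^\circ(X),\mathcal G_T)+o(1).$$
By Theorem 1, it is at least $\mathsf r(\mathcal G_T)-o(1)$. It remains to show that $\delta(\mathcal E^\circ(X),\mathcal G_T)\to0$ in probability. For this we need versions of (8) and (12) that hold for the realised design, simultaneously for all filters.

**Choosing the coordinates.** Let $(\lambda_j,\psi_j)$ be the eigenpairs of $\mathscr R_0$ with $\lambda_j>0$. By (B1), the variables $\lambda_j^{-1/2}\langle X_{-l},\psi_j\rangle$ form a Riesz basis of $\mathbb V$, and their spectral densities are uniformly bounded.

Fix $1<b<b'=\min(\alpha,2s)$. Let $\mathbb V_i$ be spanned by those variables for which $\{j(1+|l|)\}^b\le2^i$. There are at most $C2^i$ of them. Choose $(e_k)$ so that the levels up to $i$ span $\mathbb V_i$. Orthonormalising a Riesz family uses a matrix of bounded norm. Hence the spectral density matrix of $P_{\le i}x_t$ has trace at most $C2^i$.

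Dropping the terms of $S_0$ that lie in $\mathbb V_{i-1}$, and using (B2), gives
$$|P_i\theta|^2\le C2^{-ib'/b}\sum_{j,l}|\mathscr D\mathscr U_l\mathscr C\psi_j|^2 .$$
Choose $p\ge2$ so large that $a=\frac12+\frac3p<\frac{b'}{2b}$. Since $\mathscr D$ is compact, $\Theta$ is then totally bounded for $|\cdot|_a$.

**Bounding the Gram matrix.** Let $\mathbf X$ have rows $x_t^\top$, for $L\le t<T-L$. By Lemma 3,
$$\mathbb E\|P_{\le i}EP_{\le i}\|_\infty\le C2^{i/p}\big(\sqrt{T2^i}+2^i\big).$$
Fix $M\ge1$. By Markov's inequality and a union bound, with probability at least $1-C/M$,
$$\|P_{\le i}EP_{\le i}\|_\infty\le M2^{2i/p}\big(\sqrt{T2^i}+2^i\big)\qquad\text{for all }i.$$
On this event, $T^{-1/2}\|NP_j\|_\infty$ for $j\le J$ and $\|\mathbf XP_j\|_\infty$ for $j>J$ are at most $CM2^{j(1/2+2/p)}$. Summing over $j$ by Cauchy–Schwarz shows that the realised design satisfies (8), with constant $CM$. Up to a null set, the representation (3) then holds for all filters simultaneously, because both expressions for the signal are continuous in $(\mathscr U_l)$.

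Proposition 1 applies to every sequence of deterministic designs satisfying (8) with this constant. Its conclusion is therefore uniform over them. As $M$ is arbitrary, the fixed-design experiment $Y=\mathbf X\theta+\epsilon$ is at distance $o_P(1)$ from $\mathcal G_T$.

**Bounding the edge effects.** This experiment differs from $\mathcal E^\circ(X)$ by the shifts $S_t^{\rm out}$. Define a Gaussian random operator on $\ell^2(\mathbb Z;H)$ by
$$(\mathbf Mu)_t=\sum_{l:\ t-l\notin[0,T)}(1+|l|)^{-s}\langle X_{t-l},u_l\rangle,\qquad L\le t<T-L .$$
Then $\sup_\Theta\sum_t|S_t^{\rm out}|^2\le C\|\mathbf M\|_\infty^2$.

The calculation in (12) gives $\|\mathbb E\mathbf M^*\mathbf M\|_\infty\le CL^{1-2s}$. The matrix $\mathbb E\mathbf M\mathbf M^*$ is a sum, over $|l|>L$, of $(1+|l|)^{-2s}$ times a principal submatrix of $(\operatorname{tr}\mathscr R_{t-u})_{t,u}$. Its norm is thus also at most $CL^{1-2s}$, and its trace is at most $CTL^{1-2s}$. Inequality (19) of the Appendix gives
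$$\mathbb E\|\mathbf M\|_\infty\le C_pT^{1/p}L^{1/2-s},$$
which tends to zero for large $p$. An application of (G1) finishes the proof. ∎

### 6.5. Proof of Theorem 4

Under feedback we cannot condition on the design. Instead, we convert the data into white noise block by block, backwards in time. The white noise already obtained is used to absorb the fluctuations of the preceding block.

Put $K=\lceil\log_2T\rceil+1$ and $\bar\theta=P_{<K}\theta$, and let $R$ be the supremum in the statement. All matrices below are restricted to the levels $i<K$. Let $\bar{\mathcal G}_m$ be the observation of $\bar\theta$ with design $\sqrt mI$. We claim that
$$\Delta\big(\mathcal S_{t_0+n}\otimes\bar{\mathcal G}_m,\ \mathcal S_{t_0}\otimes\bar{\mathcal G}_{m+n}\big)\le CK^{3/2}R\qquad\text{if }m\ge4Kn\text{ and }t_0+n\le T. \tag{14}$$

**A predictable design with bounded information.** For $t_0<t\le t_0+n$, define on each level
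$$x_t^i=P_ix_t,\qquad G_t^i=nI+\sum_{t_0<u\le t}x_u^ix_u^{i\top},\qquad g_t^i=(G_t^i)^{-1}x_t^i,\qquad w_t^i=(n+t-t_0)\,g_t^i .$$
The Sherman–Morrison formula gives $g_t^ig_t^{i\top}\preceq(G_{t-1}^i)^{-1}-(G_t^i)^{-1}$. Telescoping,
$$\sum_tg_t^ig_t^{i\top}\preceq I/n. \tag{15}$$
Let $\mathbf W$ and $\mathbf X$ have rows $w_t^\top$ and $x_t^\top$ over the block, and put $\mathbf D=\mathbf W-\mathbf X$. By (15), $\|\mathbf WP_i\|_\infty^2\le4n$ for each level. Hence, for every realisation,
$$\mathbf W^\top\mathbf W\preceq4KnI. \tag{16}$$

**Bounding $\mathbf D\bar\theta$.** By construction, $x_t^i-w_t^i=P_iE_{(t_0,t]}P_ig_t^i$. Let $\mathcal J$ be the family of intervals $(t_0+j2^b,\,t_0+(j+1)2^b]$ contained in the block. Their total length is at most $Kn$, and each $(t_0,t]$ is a disjoint union of at most $K$ of them. As in the Rademacher–Menshov inequality, Cauchy–Schwarz and (15) give
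$$|\mathbf DP_i\theta|^2\le K\sum_{I\in\mathcal J}\sum_t\big|g_t^{i\top}P_iE_IP_i\theta\big|^2\le\frac Kn\sum_{I\in\mathcal J}|P_iE_IP_i\theta|^2 .$$
By (5), the expectation is at most $K^2(\kappa2^i+T\eta_\theta^2)|P_i\theta|^2$. Summing over the $K$ levels by Cauchy–Schwarz,
$$\mathbb E|\mathbf D\bar\theta|^2\le K^3R^2. \tag{17}$$

**Completing the square.** Let $N_0$ be the triangular part of $\mathbf X^\top\mathbf X-nI$, formed as in (7). The calculation in (11), now using (5), gives $\mathbb E|N_0\bar\theta|^2\le KnR^2$. Put $N=N_0+\mathbf W^\top\mathbf D$. By (16) and (17),
$$m^{-1}\,\mathbb E|N\bar\theta|^2\le3K^3R^2. \tag{18}$$
Expanding $\mathbf X=\mathbf W-\mathbf D$ shows that $\mathbf W^\top\mathbf W=nI+N+N^\top-\mathbf D^\top\mathbf D$. The matrix $\Psi=(m+n)I-\mathbf W^\top\mathbf W$ is nonnegative by (16), and it satisfies
$$\Big(\sqrt mI-\frac N{\sqrt m}\Big)^{\!\top}\Big(\sqrt mI-\frac N{\sqrt m}\Big)+\mathbf D^\top\mathbf D=\Psi+\frac{N^\top N}m .$$

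Regard $\bar{\mathcal G}_m$ as being observed after the block, and pass through the designs
$$(\sqrt mI;0),\qquad(\sqrt mI-N/\sqrt m;\,\mathbf D),\qquad(\Psi^{1/2};\,N/\sqrt m),\qquad(\Psi^{1/2};0).$$
The middle step is exact, by (G2). The others cost $CK^{3/2}R$, by (G1), (17) and (18).

Next, replace the conditional means $x_t^\top\theta$ within the block by $w_t^\top\bar\theta$, keeping the feedback rule. This is possible because $w_t$ is known before $Y_t$. By the chain rule, the Kullback–Leibler divergence of the original law from the modified one is
$$\frac12\sum_t\mathbb E|x_t^\top\theta-w_t^\top\bar\theta|^2\le\mathbb E|\mathbf D\bar\theta|^2+\kappa n|\theta-\bar\theta|^2\le2K^3R^2 .$$
The expectations here are under the original law, so (5) applies. Pinsker's inequality bounds the cost of this step by $K^{3/2}R$.

The information collected after time $t_0$ is now $\mathbf W^\top\mathbf W+\Psi=(m+n)I$, for every realisation. Lemma 4 identifies the resulting experiment with $\mathcal S_{t_0}\otimes\bar{\mathcal G}_{m+n}$. This proves (14).

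**Iteration.** Put $m_0=8K$. By (G1), $\Delta(\mathcal S_T,\mathcal S_T\otimes\bar{\mathcal G}_{m_0})\le\sqrt{m_0}\,R$. Apply (14) repeatedly, each time to the last $n=\lfloor m/(4K)\rfloor$ remaining observations, or to all of them if fewer remain.

Each step but the last multiplies $m$ by at least $1+1/(8K)$. After at most $CK^2$ steps we reach $\bar{\mathcal G}_{T+m_0}$. By (G1), this is within $C\sqrt KR$ of $\mathcal G_T$. The total cost is at most $CK^{7/2}R$. ∎

### 6.6. Proof of Corollary 1

The residuals $\zeta_t=X_t-\sum_{l<t}\mathscr B_l^0X_{t-l}$ determine the data and satisfy $\zeta_t=\sum_{l<t}\mathscr H_l\zeta_{t-l}+\epsilon_t$. Put $\tilde\zeta_{t,j}=\nu_j^{-1/2}\langle\zeta_t,\phi_j\rangle$. The residuals then form an experiment of type $\mathcal S_T$, with regressors $x_{t,(j,l)}=\tilde\zeta_{t-l,j}\mathbf 1\{l<t\}$.

Fix $b\in(1,2s)$, and take the levels $\Lambda_i=\{(j,l):2^i\le(jl)^b<2^{i+1}\}$. Then $|\Lambda_i|\le C2^i$, and $l\le2^{i+1}$ on $\Lambda_i$.

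Let $\rho=T^{-1/4}(\log T)^{-2}$, which we may assume to be at most $1/2$. We have $\tilde\zeta=\mathbf H\tilde\zeta+\tilde\epsilon$, where $\tilde\epsilon$ has independent standard normal entries. Here $\mathbf H$ is a block Toeplitz operator whose symbol has norm at most $\rho$. The array $\tilde\zeta$ is therefore Gaussian, and its covariance $\mathbf C=(I-\mathbf H)^{-1}(I-\mathbf H^*)^{-1}$ satisfies
$$\|\mathbf C\|_\infty\le4,\qquad\|\mathbf C-I\|_\infty\le6\rho .$$
This gives the first bound in (5).

By (9), each coordinate of $E_Iv$ has variance at most $32|I||v|^2$. At most $\min(l,|I|)$ times $t\in I$ satisfy $t\le l$, so
$$|P_i\,\mathbb E[E_I]\,v|\le\big(6\rho|I|+(2^{i+1}|I|)^{1/2}\big)|v| .$$
Hence (5) holds with $\kappa=C$ and $\eta_\theta=9\rho$.

Parseval's identity gives $|\theta|\le\rho$, and Hölder's inequality gives $|\theta|_{1/2}^2\le\rho^{2-b/s}$. The supremum in Theorem 4 is thus $O(\sqrt T\rho^2)=O((\log T)^{-4})$. ∎

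## 7. Appendix

**Lemma 1.** *Under (A1), condition (A2) holds in each of the following cases.*

1. *The process is Gaussian.*
2. *$X_t=\sum_r\mathscr A_r\eta_{t-r}$, where the $\eta_t$ are i.i.d. and centred, with $\mathbb E\langle\eta_0,g\rangle^4\le C(\mathbb E\langle\eta_0,g\rangle^2)^2$ for all $g$.*
3. *$\mathscr F_\omega\succeq c\mathscr R_0$ for all $\omega$, and there is a summable array $\chi$ such that, with $\sigma(g)^2=\langle\mathscr R_0g,g\rangle$,*
$$\big|\operatorname{cum}\big(\langle X_{t_1},g_1\rangle,\langle X_{t_2},g_2\rangle,\langle X_{t_3},g_3\rangle,\langle X_0,g_4\rangle\big)\big|\le\chi_{t_1,t_2,t_3}\prod_{m=1}^4\sigma(g_m).$$

*Proof.* In the first case the cumulants vanish.

In the second, write $U_t=\sum_r\langle\eta_{t-r},a_r\rangle$ and $V_t=\sum_r\langle\eta_{t-r},b_r\rangle$. Let $c_r$ be the product of the standard deviations of $\langle\eta_0,a_r\rangle$ and $\langle\eta_0,b_r\rangle$. By independence, Hölder's inequality and Cauchy–Schwarz,
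$$\sum_h|\operatorname{cum}(U_0,V_0,U_h,V_h)|\le C\Big(\sum_rc_r\Big)^2\le C\,\mathbb EU_0^2\,\mathbb EV_0^2 .$$

In the third, expand the same sum over $h$ and the four lags, and fix the three time differences. The lags in $U_0$ and $V_0$ then differ by a fixed amount, as do those in $U_h$ and $V_h$, and $h$ is determined by the lags. Cauchy–Schwarz bounds the whole sum by
$$\Big(\sum\chi\Big)\sum_l\sigma(f_l)^2\sum_l\sigma(g_l)^2 .$$
The lower bound on $\mathscr F_\omega$ gives $\sum_l\sigma(f_l)^2\le C\,\mathbb EU_0^2$, and likewise for $V$. ∎

**Lemma 2.** *Let $\xi$ be centred and stationary, with a finite eighth moment and absolutely summable cumulants up to order eight. For every finite matrix $A$, the variable $Q=\sum_{t,u}A_{tu}(\xi_t\xi_u-\mathbb E\xi_t\xi_u)$ satisfies $\mathbb EQ^4\le C\|A\|_2^4$.*

*Proof.* Expand $\mathbb EQ^4$ over the partitions of its eight positions. Because of the centring, no block is a singleton or one of the four original pairs.

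Fix a partition, and describe the time indices in each block by a base index and offsets. The cumulants depend only on the offsets and are summable in them. For fixed offsets, it remains to sum a product of four entries of $A$, in absolute value, over the base indices.

Each factor has $\ell^2$ norm at most $\|A\|_2$ as a function of its own base indices. Every base index occurs in at least two factors. Sum over the base indices one at a time, using
$$\sum_x\prod_m|g_m(x)|\le\prod_m\Big(\sum_xg_m(x)^2\Big)^{1/2},$$
which holds for two or more factors. The result is at most $\|A\|_2^4$. ∎

The noncommutative Khintchine inequality (Lust-Piquard, 1986) states that, for independent standard normal variables $g_a$ and $p\ge2$,
$$\Big(\mathbb E\Big\|\sum_ag_aA_a\Big\|_p^p\Big)^{1/p}\le C_p\max\big\{\|(A_1,A_2,\dots)\|_p,\ \|(A_1;A_2;\dots)\|_p\big\}. \tag{19}$$
It extends by approximation to Gaussian series of Hilbert–Schmidt operators. We combine it with the bound $\|A\|_p\le\sigma r^{1/p}$, valid when $\|A\|_\infty\le\sigma$ and $\|A\|_2^2\le r\sigma^2$. Its iterated use below follows Haagerup and Pisier (1993).

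**Lemma 3.** *Let $x_t$ be a centred stationary Gaussian series in $\mathbb R^d$ with identity covariance, whose spectral density matrix has trace at most $D/2\pi$. Let $\mathbf X$ have rows $x_1^\top,\dots,x_n^\top$. Then, for $p\ge2$,*
$$\mathbb E\|\mathbf X^\top\mathbf X-nI\|_\infty\le C_pD^{1/p}\big(\sqrt{nD}+D\big).$$

*Proof.* Write $\mathbf X=\sum_ag_aA_a$. The assumptions give $d\le D$ and
$$\sum_aA_a^\top A_a=nI,\qquad\sum_aA_aA_a^\top\preceq DI,\qquad\Big\|\sum_ac_aA_a\Big\|_2^2\le D|c|^2 .$$
The last bound says that the covariance matrix of all entries of $\mathbf X$ has norm at most $D$. It holds because the norm of the spectral density matrix is at most its trace.

Let $\mathbf X'$ be an independent copy. By rotation invariance, $\mathbf X^\top\mathbf X-\mathbf X'^\top\mathbf X'$ has the law of $\mathbf X^\top\mathbf X'+\mathbf X'^\top\mathbf X$. By Jensen's inequality, it suffices to bound the expected norm of $\mathbf X^\top\mathbf X'=\sum_{a,b}g_ag_b'A_a^\top A_b$.

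Two applications of (19) reduce this to the four matrices with blocks $A_a^\top A_b$, in which each of $a$ and $b$ indexes either block rows or block columns. All four have squared Hilbert–Schmidt norm at most $ndD$. Their operator norms are bounded as follows.

- If $a$ and $b$ are on the same side, the squared norm is $\|\sum_bA_b^\top(\sum_aA_aA_a^\top)A_b\|_\infty\le nD$.
- If $a$ indexes rows and $b$ columns, the norm is $\|\sum_aA_aA_a^\top\|_\infty\le D$.
- If $b$ indexes rows and $a$ columns, Cauchy–Schwarz gives
$$\sum_{a,b}w_b^\top A_a^\top A_bu_a=\sum_{t,k,k'}\Big(\sum_au_{a,k}A_a\Big)_{tk'}\Big(\sum_bw_{b,k'}A_b\Big)_{tk}\le D|u||w| .$$

Each of the four Schatten-$p$ norms is therefore at most $d^{1/p}(\sqrt{nD}+D)$. ∎

**Lemma 4.** *Suppose that an initial observation is followed by finitely many responses $Y_t=w_t^\top\theta+\epsilon_t$, where $\theta\in\mathbb K^d$. Each $w_t\in\mathbb R^d$ is determined by the past and by covariates whose conditional law is free of the parameter. If $\sum_tw_tw_t^\top=mI$ for every realisation, the experiment is equivalent to the initial observation together with an independent observation with design $\sqrt mI$.*

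*Proof.* Condition on the initial observation, and put $M=\sum_tw_tY_t$. By the Cameron–Martin formula, the likelihood ratio of the subsequent data against $\theta=0$ is
$$\exp\big(\langle\theta,M\rangle_{\mathbb K}-m|\theta|^2/2\big),$$
where the pairing is the almost surely convergent series in the eigenbasis of $\mathscr R^\epsilon$.

This ratio has mean one for every $\theta$. Under $\theta=0$, the vector $M/\sqrt m$ thus has the Laplace transform of a vector of independent errors. Under general $\theta$, it therefore has the law of $\sqrt m\theta+\epsilon$, whatever the initial observation.

By the factorisation criterion, the conditional law of the remaining data, given $M$ and the initial observation, is free of the parameter. This provides the reverse kernel. ∎
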